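\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We ask which piecewise linear fractional maps have an invariant density in closed form, in the wide sense that the density satisfies an algebraic differential equation.
For every expanding piecewise linear fractional interval map with finitely many branches, Markov or not, we prove that a piecewise differentially algebraic invariant density is piecewise rational and comes from a dual map on finitely many intervals or points.
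This classifies the expanding maps with three full branches whose density has a closed form, and it answers Schweiger's problem on two affine branches in the negative for expanding maps.
We also prove that the invariant density of Hurwitz's complex continued fraction map is not differentially algebraic on any open set.
The result for interval maps rests on a new criterion for differential transcendence.
\end{abstract}

\title[Differential transcendence of invariant densities]{Differential transcendence of invariant densities of piecewise linear fractional maps and of the Hurwitz continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piecewise linear fractional maps, invariant densities, dual maps, Hurwitz continued fractions, differential transcendence}
\subjclass[2020]{Primary 37E05, 11K50; Secondary 12H05, 34M15, 39B32, 28A80}
\maketitle

\section{Introduction}\label{sec:intro}

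Let $\tau$ be a map of $[0,1]$ which is a linear fractional transformation on each of finitely many subintervals.
The invariant densities of $\tau$ are the probability densities $\rho$ which solve Kuzmin's equation
\begin{equation}\label{eq:Kuzmin}
\rho(x) = \sum_{\tau(x') = x} \frac{\rho(x')}{|\tau'(x')|}.
\end{equation}
If $\tau$ is expanding, then a solution exists \cite{LY73}.
The problem of writing down the solution of such an equation goes back to Gauss, who found the density $1/((1+x) \log 2)$ for the continued fraction map.
It is a basic problem of metric number theory, because digit frequencies, entropies and dimensions are computed from $\rho$.

The standard tool is the method of dual maps, or equivalently of planar natural extensions \cite{AS19, NIT77, S83}.
Suppose that each branch $\tau_i$ is onto $(0,1)$, and extend it to $\Rh \coloneqq \R \cup \{\infty\}$.
If an interval $K$ outside $[0,1]$ is tiled by the intervals $\tau_i(K)$, then $\rho$ is proportional to the rational function
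\begin{equation}\label{eq:dual}
\int_K \frac{dv}{(x-v)^2}.
\end{equation}
The substitution $y = -1/v$ turns the maps $\tau_i$ into the maps given by the transposed matrices of the inverse branches, and it turns \eqref{eq:dual} into Schweiger's integral of $(1+xy)^{-2}$.
With two branches the method always works, provided that $K$ is allowed to shrink to a point.
With three branches it may fail, and many special families have been studied \cite{S06, S23, S26b}.
Schweiger \cite{S26a} singles out the maps with two affine branches and one non-affine branch, for which no formula is known.
Okamura \cite{O26} represents $\rho$, for increasing full branches, by a stationary measure of the dual maps, without assuming a tiling.
When an interval is tiled, he obtains closed formulas for the entropy and for dimensions of measures induced by conjugacies.

A well-known instance of the problem in the plane is the complex continued fraction map introduced by Hurwitz \cite{Hu87} in 1887.
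Its invariant density exists \cite{N76}, is piecewise real-analytic \cite{He06}, and is an integral over a dual domain \cite{EINN19} whose boundary looks fractal in computer pictures \cite{AS19}.
Hiary and Vandehey \cite{HV22} computed its Taylor coefficients numerically and left open whether a closed form exists.

These works leave a common question: when the method of dual maps gives no finite formula, can there be a formula of another kind?
To make this precise, we call a real-analytic function \textit{differentially algebraic} if its partial derivatives of all orders generate a field of finite transcendence degree over $\C$.
In one variable this means that it satisfies a non-trivial algebraic differential equation.
This class contains the algebraic functions, the exponential, the logarithm, the polylogarithms, and the hypergeometric, elliptic and modular functions.
It is closed under arithmetic operations, composition, inversion, differentiation and taking primitives.

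Our first result is a converse of the method of dual maps (Theorem \ref{thm:main}).
If $\tau$ is expanding and $\rho$ is piecewise differentially algebraic, then $\rho$ is piecewise rational, and it is produced by a dual map on finitely many intervals or points.
We assume no Markov property, and no condition on the orientations or on the coefficients of the branches.

Our second result applies this to full branches (Theorem \ref{thm:full}).
For three branches, $\rho$ is differentially algebraic if and only if the dual maps tile one interval or have a common fixed point.
Thus no closed form lies beyond Schweiger's natural, exceptional and singular duals.
For any number of branches, if two of them are affine and another one is not, then $\rho$ is not differentially algebraic.

Our third result is that the invariant density of the Hurwitz map is not differentially algebraic on any open set (Theorem \ref{thm:Hurwitz}).
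This remains true if the differential equations are allowed to have arbitrary coefficients which are real-analytic on the plane.

Our fourth result is the main tool for interval maps (Theorem \ref{thm:criterion}).
Suppose that a function on the upper half-plane can be cut into differentially algebraic summands with arbitrarily small sets of singular points.
Then it has only countably many singular points.
Having many singular points is by itself no obstruction to an algebraic differential equation, as automorphic functions show.
The obstruction is the possibility of cutting, and the iterates of \eqref{eq:Kuzmin} provide exactly such decompositions.

The criterion reduces Theorem \ref{thm:main} to dual sets with countable boundary.
There we find a periodic point at which $\rho$ satisfies a first order difference equation, and we use the argument of H\"older \cite{Ho87} for the gamma function.
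For the Hurwitz map we apply H\"older's argument along a family of circular arcs.
It shows that a closed form would force the dual set to be a cone near a certain corner, and we exhibit a point which violates this.

Let us indicate the closest earlier results.
For linear difference equations in a single translation or dilation, a dichotomy between rational and differentially transcendental solutions was proved by Adamczewski, Dreyfus and Hardouin \cite{ADH21}, using the Galois theory of \cite{HS08}.
Equation \eqref{eq:Kuzmin} contains several substitutions which do not commute, and it is outside that theory.
Mercat \cite{M23} gave an algorithm which decides whether the density is rational for finite extensions of the additive continued fraction algorithm.
Panti \cite{P22} and Schweiger \cite{S23} found particular densities with infinitely many poles.
Our integral representations extend the one in \cite[Section 3]{O26}.
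The sources of the other ideas which we borrow are given where they are used.

\subsection{Framework and main results}

An \textit{LF map} is a map $\tau : [0,1] \to [0,1]$ for which there are $0 = b_0 < \cdots < b_N = 1$ and real linear fractional transformations $\tau_0, \dots, \tau_{N-1}$ with $\tau = \tau_i$ on $(b_i, b_{i+1})$.
It is \textit{expanding} if $\inf |(\tau^n)'| > 1$ for some $n \ge 1$.
For all but finitely many $x$, the map $\tau^n$ agrees near $x$ with a linear fractional transformation of $\Rh$.
We denote this transformation by $\tau^n_{(x)}$, and by $\tau_{(x)}$ if $n = 1$.
The word ``piecewise'' always refers to a partition of $[0,1]$, up to finitely many points, into finitely many open intervals.
An invariant density $\rho$ is \textit{ergodic} if the measure $\rho(x) \, dx$ is ergodic.

\begin{Thm}\label{thm:main}
Let $\tau$ be an expanding LF map, and let $\rho$ be an invariant density of $\tau$ which is piecewise real-analytic and differentially algebraic. Then,\\
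(1) $\rho$ is piecewise rational.\\
(2) If $\rho$ is ergodic, then there is a piecewise constant family of compact sets $K_x \subset \Rh \setminus \{x\}$, empty exactly where $\rho$ vanishes, such that
\begin{equation}\label{eq:tile}
K_x = \bigcup_{\tau(x') = x} \tau_{(x')} (K_{x'})
\end{equation}
for all but finitely many $x$, and one of the following holds.
\begin{itemize}
\item[(a)] Each $K_x$ is a finite union of intervals, the sets in the union \eqref{eq:tile} have disjoint interiors, and $\rho(x) = c \int_{K_x} (x-v)^{-2} \, dv$ for a constant $c > 0$.
\item[(b)] Each nonempty $K_x$ is a single point $v$, and on the corresponding piece $\rho(x)$ is a constant multiple of $(x-v)^{-2}$, or a constant if $v = \infty$.
\end{itemize}
\end{Thm}

We say that $\tau$ has \textit{full branches} if $\tau_i([b_i, b_{i+1}]) = [0,1]$ for every $i$.
The maps given by the hyperbolic LF systems of \cite{O26} are expanding and have full branches.
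An expanding LF map with full branches has a unique invariant density $\rho$, and $\rho$ is real-analytic.
It also has a unique nonempty compact set $K \subset \Rh \setminus [0,1]$ with $K = \bigcup_i \tau_i(K)$, which we call its \textit{dual set}; see Section \ref{sec:full}.

\begin{Thm}\label{thm:full}
Let $\tau$ be an expanding LF map with $N$ full branches. Then,\\
(1) If $K$ is a point or a finite union of intervals, then $\rho$ is rational. Otherwise, $\rho$ is not differentially algebraic.\\
(2) If $N = 3$, then $\rho$ is differentially algebraic if and only if $K$ is a point or an interval.\\
(3) If at least two branches are affine and at least one is not, then $\rho$ is not differentially algebraic.
\end{Thm}

Let $U \coloneqq \{ z \in \C : |\re z| < 1/2, \ |\im z| < 1/2 \}$.
The \textit{Hurwitz map} is defined almost everywhere on $U$ by $T(z) \coloneqq 1/z - [1/z]$, where $[w]$ is the Gaussian integer nearest to $w$.
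It has a unique absolutely continuous invariant probability measure, and the density $\rho_T$ of this measure is positive almost everywhere (\cite{N76}; see also \cite{EINN19} and \cite[Chapter 5]{He06}).
Let $\mathcal{K}$ be the field of quotients of complex-valued functions which are real-analytic in a neighborhood of the closed unit disc.

\begin{Thm}\label{thm:Hurwitz}
On each component of $U \setminus \bigcup_{n \in \mathbb{Z}[i]} \{ |z-n| = 1 \}$, the density $\rho_T$ is the restriction of a real-analytic function on the unit disc whose partial derivatives generate a field of infinite transcendence degree over $\mathcal{K}$.
In particular, $\rho_T$ is not differentially algebraic on any nonempty open subset of $U$.
\end{Thm}

Let $\HH$ be the upper half-plane.
For a meromorphic function $F$ on $\HH$, let $\Sing F$ be the set of the points of $\Rh$ at which $F$ has no holomorphic continuation.

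\begin{Thm}\label{thm:criterion}
Let $F$ be holomorphic on $\HH$.
Assume that, for every $\epsilon > 0$, $F$ is a finite sum of differentially algebraic holomorphic functions $G$ on $\HH$ for each of which $\Sing G$ has chordal diameter less than $\epsilon$.
Then, $\Sing F$ is at most countable.
\end{Thm}

Section \ref{sec:pre} collects facts on potentials and differential fields.
Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorems \ref{thm:main}, \ref{thm:full} and \ref{thm:Hurwitz} are proved in Sections \ref{sec:main}, \ref{sec:full} and \ref{sec:Hurwitz}.
Section \ref{sec:rem} contains remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Potentials}

Let $d \in \{1,2\}$.
We work on $\Rh$ if $d = 1$, and on $\Ch \coloneqq \C \cup \{\infty\}$ if $d = 2$.
A M\"obius map is a real linear fractional transformation if $d = 1$, and a complex linear fractional transformation of $z$ or of $\bar z$ if $d = 2$.
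The chordal distance, and the chordal derivative of a M\"obius map $H$, are
\[ q(v,w) \coloneqq \frac{|v-w|}{(1+|v|^2)^{1/2} (1+|w|^2)^{1/2}}, \qquad \|H'(v)\| \coloneqq |H'(v)| \, \frac{1+|v|^2}{1+|H(v)|^2}. \]
The function $\|H'\|$ is smooth and positive everywhere, and
\begin{equation}\label{eq:chord}
q(H(v), H(w))^2 = \|H'(v)\| \, \|H'(w)\| \, q(v,w)^2 .
\end{equation}
Measures are finite and nonnegative unless we call them complex.
For a complex measure $m$, let $H[m]$ be the image under $H$ of the measure $\|H'\|^d \, m$, and let
\[ P_m(z) \coloneqq \int \left( \frac{1+|v|^2}{|z-v|^2} \right)^d m(dv), \qquad z \notin \supp m, \]
where the integrand is $1$ at $v = \infty$.
If $d = 1$, then we replace $|z-v|^2$ by $(z-v)^2$ and regard $P_m$ as a holomorphic function on $\Ch \setminus \supp m$.
Let $\omega(dv) \coloneqq dv/(1+v^2)$ on $\Rh$.

\begin{Lem}\label{lem:pot}
(1) $\supp H[m] = H(\supp m)$, $(H_1 \circ H_2)[m] = H_1[H_2[m]]$, and
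\[ P_{H[m]}(z) = |(H^{-1})'(z)|^d \, P_m(H^{-1}(z)), \]
where $z$ is real if $d = 1$.\\
(2) If $m$ is a complex measure and $P_m$ vanishes on a nonempty open subset of $\R^d \setminus \supp m$, then $m = 0$.\\
(3) If $d = 1$, then $H[\omega|_A] = \omega|_{H(A)}$ and $P_{\omega|_A}(z) = \int_A (z-v)^{-2} \, dv$.\\
(4) Let $d = 1$. A measure $m$ with $\supp m \ne \Rh$ is determined, among such measures, by the restriction of $P_m$ to $\HH$. Every boundary point of $\supp m$ in $\R$ belongs to $\Sing P_m$.
\end{Lem}

\begin{proof}
The kernel of $P_m$ is $(1+|z|^2)^{-d} q(z,v)^{-2d}$, so (1) follows from \eqref{eq:chord} and the chain rule.
Assertion (3) is a change of variables.

(2) By (1), we may assume that the open set contains $0$.
With $w = 1/v$, which is bounded on $\supp m$, the kernel is $(1+|w|^2)^d |1-zw|^{-2d}$.
The Taylor coefficients of $P_m$ at $0$ are therefore non-zero multiples of the moments of $(1+|w|^2)^d \, m$, and the Stone--Weierstrass theorem applies.

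(4) $P_m$ is the derivative of the Herglotz integral $\int (1+vz)/(v-z) \, m(dv)$.
By Stieltjes inversion, two measures with the same potential on $\HH$ differ by a multiple of $\omega$.
This multiple is zero if neither measure has full support.
If $P_m$ continues holomorphically at $p \in \R$, then the same formula shows that $m$ has a real-analytic density near $p$.
Hence $p$ is an interior point or an exterior point of $\supp m$.
\end{proof}

\subsection{Minimal polynomials}

Let $\mathcal{F} \supset \C$ be a field with a derivation $\delta$, and let $k \supset \C$ be a subfield with $\delta k \subset k$.
For $G \in \mathcal{F}$, write $j^r G \coloneqq (G, \delta G, \dots, \delta^r G)$.
We say that $G$ is differentially algebraic over $k$ if the entries of $j^r G$ are algebraically dependent over $k$ for some $r$.
The least such $r$ is the \textit{order} of $G$ over $k$.
It does not change if an element of $k$ is added to $G$, and it does not increase if $k$ is enlarged.

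For this $r$, the polynomials in $k[X_0, \dots, X_r]$ which vanish at $j^r G$ are the multiples of an irreducible polynomial $R$.
We scale $R$ so that some monomial of maximal total degree has coefficient $1$, and call it a \textit{minimal polynomial} of $G$ over $k$.
We need two standard facts.
\begin{itemize}
\item[(M1)] If $k$ is algebraically closed in $\mathcal{F}$, then $R$ is irreducible over every extension field of $k$. This holds because $k(j^r G)$ is then a regular extension of $k$.
\item[(M2)] The polynomial $S \coloneqq \partial R / \partial X_r$ does not vanish at $j^r G$. If $Q \in k[X_0, \dots, X_n]$ vanishes at $j^n G$, then $S^s Q$ lies in the ideal generated by $R$ and its formal derivatives, for some $s$. Indeed, these derivatives can be used to eliminate $X_{r+1}, \dots, X_n$ from $S^s Q$, and the remainder is a multiple of $R$.
\end{itemize}

\subsection{H\"older's argument}

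The next lemma is the algebraic core of H\"older's theorem \cite{Ho87}; compare \cite[Proposition 3.1]{HS08}.
We include its short proof.

\begin{Lem}\label{lem:Holder}
Let $\sigma$ be an automorphism of $\mathcal{F}$ which commutes with $\delta$, preserves $k$, and has fixed field $\C$.
If $G \in \mathcal{F}$ is differentially algebraic over $k$ and $\sigma G - G \in k$, then $LG \in k$ for some non-zero $L \in \C[\delta]$.
\end{Lem}

\begin{proof}
Let $R$ be a minimal polynomial of $G$ over $k$, of order $r$.
For $Q \in k[X_0, \dots, X_r]$, let $Q^*(X) \coloneqq Q^{\sigma}(X + j^r(\sigma G - G))$, where $\sigma$ acts on the coefficients.
Then, $Q^*(j^r G) = \sigma(Q(j^r G))$.
Hence $R^*$ is a multiple of $R$.
Comparing the degrees and the coefficient which equals $1$, we get $R^* = R$.

The operation $*$ commutes with the partial derivatives in $X_0, \dots, X_r$.
Some iterated partial derivative $R_1 = \sum_s c_s X_s + c$ of $R$ has degree exactly one, and $R_1^* = R_1$.
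Thus the $c_s$ and $R_1(j^r G)$ are fixed by $\sigma$, and so they lie in $\C$.
We take $L \coloneqq \sum_s c_s \delta^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Let $\mathcal{M}$ be the field of meromorphic functions on $\HH$, with the derivation $d/dz$.
For an open interval $V \subset \R$, let $\mathcal{T}(V)$ be the set of the $G \in \mathcal{M}$ for which $V \cap \Sing G$ is at most countable.

\begin{Lem}\label{lem:tame}
(1) $\mathcal{T}(V)$ is a differential field which contains $\C(z)$ and is algebraically closed in $\mathcal{M}$.\\
(2) If $G \in \mathcal{M}$ and $\sum_{s=0}^r a_s G^{(s)} \in \mathcal{T}(V)$, where $a_0, \dots, a_r \in \mathcal{T}(V)$ are not all zero, then $G \in \mathcal{T}(V)$.
\end{Lem}

\begin{proof}
A non-zero element of $\mathcal{T}(V)$ is holomorphic and non-zero at all but countably many points of $V$.
Hence $\mathcal{T}(V)$ is a field.
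A root of a monic polynomial continues holomorphically wherever the coefficients are holomorphic and the discriminant is non-zero.
A solution of a linear differential equation continues wherever the coefficients and the right hand side are holomorphic and the leading coefficient is non-zero.
\end{proof}

The following lemma says that the minimal equation of a function, over any field, is regular almost wherever the function is.
It is an analytic counterpart of the canonical base property of Pillay and Ziegler \cite{PZ03}, from which we take the idea that an equation is determined by the solutions close to a given one.

\begin{Lem}\label{lem:cont}
Let $k$ be a differential subfield of $\mathcal{M}$ which contains $\C(z)$ and is algebraically closed in $\mathcal{M}$.
Let $E \in \mathcal{M}$ be differentially algebraic over $\C(z)$, and assume that $V \cap \Sing E = \emptyset$.
Then, the coefficients of every minimal polynomial $R$ of $E$ over $k$ belong to $\mathcal{T}(V)$.
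\end{Lem}

\begin{proof}
Let $r$ and $n \ge r$ be the orders of $E$ over $k$ and over $\C(z)$.
If $r = 0$, then $R = X_0 - E$, and we are done.
Assume that $r \ge 1$.
Let $Q$ be a minimal polynomial of $E$ over $\C(z)$.
At all but countably many $p \in V$, the coefficients of $Q$ are holomorphic and $(\partial Q/\partial X_n)(j^n E)$ is non-zero.
We fix such a point $p$.
It suffices to continue the coefficients of $R$ meromorphically at $p$.

Near $(p, j^n E(p))$, the equation $Q = 0$ can be solved holomorphically for the highest derivative.
By the continuous dependence of solutions on initial values, there is a disc $D$ centered at $p$ with the following property.
If $z_0 \in D$, then every local solution of $Q = 0$ whose $n$-jet at $z_0$ is close enough to that of $E$ continues holomorphically to $D$.

Choose $z_0 \in D \cap \HH$ at which the coefficients of $R$ are holomorphic and $(\partial R/\partial X_r)(j^r E)$ is non-zero.
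The equation $R = 0$ then has a family of solutions $E_c$ on a small disc $D_0 \subset D \cap \HH$ about $z_0$.
This family contains $E$ and depends holomorphically on $c = j^{r-1} E_c(z_0)$, which ranges over a small ball in $\C^r$.
By (M2), every $E_c$ also solves $Q = 0$.
After shrinking the ball, every $E_c$ therefore continues holomorphically to $D$.

Let $\mathcal{M}_D \subset \mathcal{M}_{D_0}$ be the fields of meromorphic functions on $D$ and on $D_0$.
Let $\mathfrak{a}$ be the ideal of the polynomials in $\mathcal{M}_{D_0}[X_0, \dots, X_r]$ which vanish at $j^r E_c$ for every $c$.
The map $(z,c) \mapsto (z, j^{r-1} E_c(z))$ is locally biholomorphic where $z = z_0$.
Hence $\mathfrak{a}$ contains no non-zero polynomial in $X_0, \dots, X_{r-1}$ alone.
It contains $R$, which is irreducible over $\mathcal{M}_{D_0}$ by (M1).
Taking resultants with respect to $X_r$, we see that $\mathfrak{a}$ is generated by $R$.

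Thus the elements of $\mathfrak{a}$ of degree at most $\deg R$ form a line over $\mathcal{M}_{D_0}$.
This line is defined by linear equations for the coefficients of a polynomial, one equation for each $c$.
The entries of these equations are monomials in $j^r E_c$, so they lie in $\mathcal{M}_D$.
Hence the line is spanned by a polynomial over $\mathcal{M}_D$.
Since one coefficient of $R$ is $1$, all of its coefficients lie in $\mathcal{M}_D$.
\end{proof}

We now show that each new region with uncountably many singular points must raise the order by at least one.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
$F$ is differentially algebraic, being a finite sum of such functions.
Let $n$ be its order over $\C(z)$.
Suppose that $\Sing F$ is uncountable.
Then it contains a nonempty perfect set, so there are bounded open intervals $V_1, \dots, V_{n+1}$ with disjoint closures such that $F \notin \mathcal{T}(V_l)$ for every $l$.
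Apply the assumption with $\epsilon$ smaller than the chordal distances between these intervals, and group the summands.
This gives
\[ F = F_1 + \cdots + F_{n+1}, \]
where each $F_l$ is differentially algebraic and $V_{l'} \cap \Sing F_l = \emptyset$ for $l' \ne l$.

Let $k_0 \coloneqq \mathcal{M}$ and $k_l \coloneqq \mathcal{T}(V_1) \cap \cdots \cap \mathcal{T}(V_l)$.
These fields are algebraically closed in $\mathcal{M}$.
If $r_l$ is the order of $F$ over $k_l$, then $0 = r_0 \le r_1 \le \cdots \le r_{n+1} \le n$.
Hence $r_{l-1} = r_l$ for some $l$; call this number $r$.
Let $E \coloneqq F_1 + \cdots + F_{l-1}$.
Since $F - E \in k_{l-1}$ and $F - E - F_l \in k_l$, the order of $E$ over $k_{l-1}$ and the order of $E + F_l$ over $k_l$ are both $r$.

Let $R$ be a minimal polynomial of $E + F_l$ over $k_l$, and let $\widetilde{R}(X) \coloneqq R(X + j^r F_l)$.
Since $F_l \in k_{l-1}$, this is a polynomial over $k_{l-1}$.
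It vanishes at $j^r E$, it is irreducible by (M1), and its terms of maximal degree are those of $R$.
So $\widetilde{R}$ is a minimal polynomial of $E$ over $k_{l-1}$.
By Lemma \ref{lem:cont}, its coefficients lie in $\mathcal{T}(V_l)$.
The coefficients of $R$ lie in $k_l \subset \mathcal{T}(V_l)$ too.

Take an iterated partial derivative $\partial^{\alpha} R = \sum_s a_s X_s + a$ of degree exactly one.
Then,
\[ \sum_{s=0}^r a_s F_l^{(s)} = (\partial^{\alpha} \widetilde{R})(0) - a \in \mathcal{T}(V_l). \]
By Lemma \ref{lem:tame} (2), $F_l \in \mathcal{T}(V_l)$.
Hence $F \in \mathcal{T}(V_l)$, contrary to the choice of $V_l$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

{\it In this section, $d = 1$, $\tau$ is an expanding LF map, and $\rho$ is an invariant density of $\tau$.}
Let $\mu(dx) \coloneqq \rho(x) \, dx$, and let $\mathcal{L}$ be the operator on the right hand side of \eqref{eq:Kuzmin}.

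We use the following facts on a piecewise $C^2$ interval map with finitely many branches and $\inf |\tau'| > 1$, which we apply to an iterate of $\tau$.
Every invariant density is bounded \cite{LY73}.
Every invariant density is a convex combination of finitely many ergodic ones, whose supports are finite unions of intervals with disjoint interiors \cite{LiY78}.

We first write $\rho$ as a potential on each piece.
The measures which appear form a self-similar family, and we study such families by Theorem \ref{thm:criterion} and Lemma \ref{lem:Holder}.

\subsection{The density as a potential}

\begin{Lem}\label{lem:rep}
(1) Let $J_1, \dots, J_M$ be open intervals which partition $[0,1]$ up to finitely many points, such that $\tau$ is linear fractional and $\rho$ is real-analytic on each of them.
Then, for each $j$, there is a measure $m_j$ whose support $K_j$ is disjoint from $\overline{J_j}$ and which satisfies $\rho = P_{m_j}$ on $J_j$.\\
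(2) If $\tau$ has full branches, then, with no assumption on $\rho$, there is a measure $m$ on $\Rh$ with $\supp m \cap [0,1] = \emptyset$ and $\rho = P_m$ a.e.\ on $[0,1]$.
\end{Lem}

The derivative of an inverse branch is the potential of a point mass.
The proof consists in showing that the branches which are not defined on a whole neighborhood of a typical point are negligible.

\begin{proof}
For (2), let the $J_j$ be the intervals $(b_i, b_{i+1})$.
A cylinder of level $n$ is a nonempty interval $I = J_{j_0} \cap \tau^{-1} J_{j_1} \cap \cdots \cap \tau^{-(n-1)} J_{j_{n-1}}$.
Let $g_I$ be the inverse of $\tau^n|_I$.
There are $C > 0$ and $0 < \vartheta < 1$ with $|g_I'| \le C \vartheta^n$ on $\tau^n I$.
By the chain rule and the convergence of $\sum_n \vartheta^n$, the quotients $|g_I''/g_I'|$ are bounded on $\tau^n I$, uniformly in $I$ and $n$.
If $v_I \coloneqq g_I^{-1}(\infty)$, then $|g_I''/g_I'|(x) = 2/|x - v_I|$.
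Hence the distance from $v_I$ to $\tau^n I$ is at least a constant $c_0 > 0$.
Moreover, $|g_I'|$ is a positive multiple of the potential of the Dirac measure at $v_I$.

Let $\rho_n$ be the function equal to $\mu(I)/|I|$ on each cylinder $I$ of level $n$.
Then $\rho_n \to \rho$ in $L^1$.
Since $\mathcal{L}$ is a contraction of $L^1$ which fixes $\rho$,
\begin{equation}\label{eq:approx}
\mathcal{L}^n \rho_n = \sum_I \frac{\mu(I)}{|I|} \, |g_I'| \, 1_{\tau^n I} \longrightarrow \rho \quad \textup{in } L^1 .
\end{equation}
The kernel of $P_m$ is at least $1/2$ on $[0,1]$, so the mass of a measure is at most twice the average of its potential over any subinterval.
If $\tau$ has full branches, then $\mathcal{L}^n \rho_n$ is a potential on all of $(0,1)$, and a weak limit of the corresponding measures gives (2).

We prove (1).
Let $\mathcal{C}_k$ be the set of the one-sided limits of $\tau^k$ at the endpoints of the $J_j$.
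It has at most $2M$ elements.
By the Borel--Cantelli lemma, almost every $x \in J_j$ satisfies $\mathrm{dist}(x, \mathcal{C}_k) \ge \epsilon k^{-2}$ for some $\epsilon > 0$ and all $k \ge 1$.
Fix such an $x$, and let $J \coloneqq (x - \eta, x + \eta)$ for small $\eta > 0$.

On $J$, the terms in \eqref{eq:approx} with $\tau^n I \supset J$ add up to a potential.
For every other term which does not vanish on $J$, the interval $\tau^n I$ has an endpoint in $J$.
This endpoint lies in $\mathcal{C}_k$ for some $1 \le k \le n$ such that $\tau^{n-k} I$ shares an endpoint with one of $J_1, \dots, J_M$.
Then $k \ge (\epsilon/\eta)^{1/2}$, and $\tau^{n-k} I$ lies in the $C\vartheta^k$-neighborhood of the set of these endpoints.
The integral of the term is $\mu(I)$.
Since $\mu$ is invariant and $\rho$ is bounded, the total integral of these terms is $O(\vartheta^{(\epsilon/\eta)^{1/2}})$, uniformly in $n$.

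Taking a weak limit in $n$, we obtain a measure $\nu_{\eta}$ of mass at most $2 \|\rho\|_{\infty}$, supported at distance at least $c_0$ from $x$, such that
\[ \int_J |\rho - P_{\nu_{\eta}}| \, dx' = O(\eta^s) \quad \textup{for every } s . \]
The functions $\rho - P_{\nu_{\eta}}$ are holomorphic and uniformly bounded on a fixed disc about $x$.
So the Taylor polynomial of degree $s$ of $\rho - P_{\nu_{\eta}}$ at $x$ has norm $O(\eta^{s+2})$ in $L^1(J)$.
Rescaling $J$ to $(-1,1)$, we see that the $s$-th Taylor coefficient is $O(\eta)$.
Hence a weak limit $m_x$ of $\nu_{\eta}$, as $\eta \to 0$, satisfies $\rho = P_{m_x}$ near $x$.

For different $x \in J_j$, the functions $P_{m_x}$ agree on $\HH$, because they continue the same real-analytic function on $J_j$.
By Lemma \ref{lem:pot} (4), $m_x$ does not depend on $x$.
Its support is at distance at least $c_0$ from almost every point of $J_j$, and (1) follows.
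\end{proof}

In the situation of Lemma \ref{lem:rep} (1), write $m_x \coloneqq m_j$ and $K_x \coloneqq K_j$ for $x \in J_j$.
Part (3) of the next lemma is the usual volume argument for a system whose Jacobians add up to one; compare \cite{AS19, Sc94}.

\begin{Lem}\label{lem:dualeq}
(1) For every $n \ge 1$ and all but finitely many $x$,
\[ m_x = \sum_{\tau^n(x') = x} \tau^n_{(x')} [m_{x'}]. \]
(2) There are $C > 0$ and $0 < \vartheta < 1$ such that $\| (\tau^n_{(x')})' \| \le C \vartheta^n$ on $K_{x'}$.\\
(3) If $\rho$ is ergodic, then either $\omega(K_j) = 0$ for all $j$, or there is $c > 0$ such that $m_j = c \, \omega|_{K_j}$ for all $j$.
\end{Lem}

\begin{proof}
(1) Since $\rho = \mathcal{L}^n \rho$, the two sides have the same potential near $x$ by Lemma \ref{lem:pot} (1). Apply Lemma \ref{lem:pot} (2).

(2) Use \eqref{eq:chord} for the points $v \in K_{x'}$ and $x'$. Their distance is bounded below, and the derivative at $x'$ grows exponentially.

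(3) Let $\psi(x) \coloneqq \int_{K_x} (x-v)^{-2} \, dv$, a bounded function.
By (1), the identity \eqref{eq:tile} holds, and hence $\psi \le \mathcal{L} \psi$ by Lemma \ref{lem:pot} (1) and (3).
Both sides have the same integral, so $\psi = \mathcal{L} \psi$.
Since $\psi$ vanishes where $\rho$ does and $\rho$ is ergodic, $\psi$ is a multiple of $\rho$.
If this multiple is zero, then all $K_j$ are null sets.
Otherwise, Lemma \ref{lem:pot} (2) gives the second alternative.
\end{proof}

\subsection{Contracting families}

Consider a finite directed graph, in which an edge $e$ goes from $s(e)$ to $t(e)$.
A \textit{contracting family} on it consists of non-zero measures $m_j$ with supports $K_j \ne \Rh$, one for each vertex $j$, and M\"obius maps $H_e$, one for each edge $e$, such that
\[ m_j = \sum_{s(e) = j} H_e [m_{t(e)}], \qquad \|H_e'\| \le \frac12 \ \textup{ on } K_{t(e)} . \]
For a path $w = (e_1, \dots, e_n)$, let $H_w \coloneqq H_{e_1} \circ \cdots \circ H_{e_n}$ and $t(w) \coloneqq t(e_n)$.
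Summing over the paths of length $n$ which start at $j$, we have
\begin{equation}\label{eq:paths}
m_j = \sum_w H_w [m_{t(w)}], \qquad K_j = \bigcup_w H_w (K_{t(w)}).
\end{equation}
By \eqref{eq:chord}, $H_w(K_{t(w)})$ has diameter at most $2^{-n}$.
The functions $\log \|H_e'\|$ are Lipschitz, so the ratio of any two values of $\|H_w'\|$ on $K_{t(w)}$ is bounded independently of $w$.

\begin{Lem}\label{lem:family}
Let $(m_j)$ be a contracting family. Then,\\
(1) If every $P_{m_j}$ is differentially algebraic, then every $\partial K_j$ is at most countable.\\
(2) Assume that $m_j = \omega|_{K_j}$ for every $j$. If $w$ and $w'$ are distinct closed paths at $j$ of the same length, then $H_w$ and $H_{w'}$ have no common fixed point in $K_j$.
\end{Lem}

\begin{proof}
(1) The sets $\Ch \setminus K_j$ are connected, so the differential equations hold on both half-planes.
By Lemma \ref{lem:pot} (1), the potential of each term in \eqref{eq:paths} is differentially algebraic, and its singular points lie in $H_w(K_{t(w)})$.
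Theorem \ref{thm:criterion} and Lemma \ref{lem:pot} (4) give the assertion.

(2) Suppose that $p \in K_j$ is a common fixed point, and let $\lambda \coloneqq \|H_w'(p)\| \, \|H_{w'}'(p)\|$.
Consider the $\binom{2k}{k}$ paths $u$ made of $k$ copies of $w$ and $k$ copies of $w'$.
They all satisfy $\|H_u'(p)\| = \lambda^k$.
So, for a constant $C$, each set $H_u(K_j)$ contains $p$, has diameter at most $C\lambda^k$, and has $\omega$-measure at least $\lambda^k / C$.
By \eqref{eq:paths} and Lemma \ref{lem:pot} (3), these sets are disjoint up to null sets.
This is impossible for large $k$.
\end{proof}

\begin{Prop}\label{prop:finite}
Let $(m_j)$ be a contracting family such that, for every $j$, $m_j = \omega|_{K_j}$ and $P_{m_j}$ is differentially algebraic.
Then, every $K_j$ is a finite union of intervals.
\end{Prop}

We look at the boundary points of the highest Cantor--Bendixson rank.
At one of them, only one term of the functional equation is as singular as the sum.

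\begin{proof}
For a function $G$ which is meromorphic on $\Ch$ outside a countable compact subset of $\Rh$, let $Z(G)$ be the smallest such subset.
By Lemma \ref{lem:family} (1), $\partial K_j$ is countable and compact, so its isolated points are dense in it.
Let $Z_j$ be the set of its accumulation points.
Near a point outside $Z_j$, the set $K_j$ is empty or an interval, and the potential of $\omega$ restricted to an interval is rational.
Hence $P_{m_j}$ continues meromorphically to $\Ch \setminus Z_j$, and it has a pole at each isolated point of $\partial K_j$ in $\R$.
In particular, $Z(P_{m_j}) = Z_j$.
We have to show that all $Z_j$ are empty.

Suppose that they are not.
Write $Z^{(\beta)}$ for the $\beta$-th Cantor--Bendixson derivative of a closed set $Z$; this operation commutes with finite unions.
Let $\beta \ge 0$ be the largest ordinal for which some $Z_j^{(\beta)}$ is nonempty.
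Then all $Z_j^{(\beta)}$ are finite.

\textit{Step 1.}
We form a finite graph whose vertices are the pairs $(j,p)$ with $p \in Z_j^{(\beta)}$.
For each $e$ with $s(e) = j$ and $H_e^{-1}(p) \in Z_{t(e)}^{(\beta)}$, we draw an edge from $(j,p)$ to $(t(e), H_e^{-1}(p))$.
Since $Z_j \subset \bigcup_{s(e) = j} H_e(Z_{t(e)})$, every vertex has an outgoing edge.
Take a strongly connected component which no edge leaves.
If one of its vertices had two outgoing edges, then we could complete them to closed paths and take powers of equal length, contradicting Lemma \ref{lem:family} (2).
So the component is a cycle, and each of its vertices has exactly one outgoing edge.

Call a signed measure $\nu$ \textit{mild} at $p$ if $p \notin Z(P_{\nu})^{(\beta)}$.
If $e$ is the edge which leaves a vertex $(j,p)$ of the cycle, then $m_j - H_e[m_{t(e)}]$ is a finite sum of measures which are mild at $p$.
We go twice around the cycle and telescope.
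This gives a vertex $(j,p)$ and an orientation preserving M\"obius map $H$ with $H(p) = p$ and $\|H'\| < 1$ on $K_j$, such that $m_j - H[m_j]$ is mild at $p$.

\textit{Step 2.}
The point $p$ is an attracting fixed point of $H$, and the repelling fixed point is not in $K_j$.
After a M\"obius change of coordinate, we may assume that $p = 0$, that $H(z) = \lambda z$ with $0 < \lambda < 1$, and that $\infty \notin K_j$.
Let $\mathcal{F}$ be the field of the functions which are meromorphic on $\Ch$ outside a countable compact subset of $\R$.
Let
\[ k \coloneqq \{ h \in \mathcal{F} : 0 \notin Z(h)^{(\beta)} \}, \qquad \delta \coloneqq z \frac{d}{dz}, \qquad \sigma h(z) \coloneqq h(z/\lambda). \]
Then $k$ is a subfield preserved by $\delta$ and $\sigma$.
The Laurent expansion at $\infty$ shows that the fixed field of $\sigma$ is $\C$.

Let $G(z) \coloneqq z P_{m_j}(z)$.
By Lemma \ref{lem:pot} (1) and Step 1, $G - \sigma G = z P_{m_j - H[m_j]} \in k$.
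By Lemma \ref{lem:Holder}, $LG \in k$ for some non-zero $L \in \C[\delta]$.
But every non-zero pole of $G$ is a pole of $LG$, and these poles accumulate at every point of $Z_j$.
Hence $Z(LG) \supset Z_j$, and $0 \in Z(LG)^{(\beta)}$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2) Take $m_j$ and $K_j$ from Lemma \ref{lem:rep} (1).
Lemma \ref{lem:dualeq} (1) gives \eqref{eq:tile}.
Fix $n$ with $C\vartheta^n \le 1/2$ in Lemma \ref{lem:dualeq} (2), and write the identity of Lemma \ref{lem:dualeq} (1) at one point of each $J_j$.
This makes the non-zero measures $m_j$ a contracting family.

If $m_j = c \, \omega|_{K_j}$ for all $j$, then Proposition \ref{prop:finite} applies to $(m_j/c)$.
The disjointness in (a) follows from Lemma \ref{lem:dualeq} (1), so (a) holds.

Otherwise, all $K_j$ are null sets by Lemma \ref{lem:dualeq} (3).
Then $K_j = \partial K_j$ is countable by Lemma \ref{lem:family} (1), and a nonempty $K_j$ has an isolated point $v$.
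For a long path $w$ with $v \in H_w(K_{t(w)})$, this set equals $\{v\}$.
So the set $A$ of the points $x$ for which $K_x$ is a single point satisfies $\mu(A) > 0$.
By \eqref{eq:tile}, $\tau^{-1} A \subset A$ up to a $\mu$-null set.
By ergodicity, $\mu(A) = 1$, and (b) holds.

(1) Choose $n$ with $\inf |(\tau^n)'| > 1$.
The ergodic components of $\rho$ with respect to $\tau^n$ are multiples of restrictions of $\rho$ to finite unions of intervals.
Apply (2) to $\tau^n$ and to each of them.
\end{proof}

\section{Maps with full branches}\label{sec:full}

{\it In this section, $\tau$ is an expanding LF map with full branches.}
By Lemma \ref{lem:rep} (2), every invariant density is positive and real-analytic on $[0,1]$.
Since the restriction of an invariant density to an invariant set is invariant, it follows that the invariant density $\rho = P_m$ is ergodic and unique.
By Lemma \ref{lem:dualeq}, $m = \sum_i \tau_i[m]$.
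For large $n$, the compositions of $n$ branches make $m$ a contracting family with one vertex.

The function $\theta(v) \coloneqq \log((v-1)/v)$ maps $\Rh \setminus [0,1]$ bijectively onto $\R$, and $\theta'(v) = \int_0^1 (x-v)^{-2} \, dx$.
This is the coordinate $\log(1+y)$ of \cite{O26}.
By Lemma \ref{lem:pot} (1) and (3), the derivative of $\tau_i$ in this coordinate has absolute value
\[ \frac{1}{\theta'(v)} \int_{b_i}^{b_{i+1}} \frac{dx}{(x-v)^2} < 1 . \]
So the $\tau_i$ strictly decrease $\theta$-distances.
Comparing Hausdorff distances, we see that $K \coloneqq \supp m$ is the only nonempty compact subset of $\Rh \setminus [0,1]$ with $K = \bigcup_i \tau_i(K)$.

\begin{proof}[Proof of Theorem \ref{thm:full}]
(1) If $K$ is a point, then $P_m$ is rational.
If $K$ is a finite union of intervals, then $m = c \, \omega|_K$ by Lemma \ref{lem:dualeq} (3), and $P_m$ is rational.
Conversely, if $\rho$ is differentially algebraic, then the proof of Theorem \ref{thm:main} (2) applies with $K_x = K$.

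(2) By (1), it suffices to exclude that $K$ has a finite number $s \ge 2$ of components.
In the coordinate $\theta$, take a longest bounded gap of $K$.
The bounded gaps of each $\tau_i(K)$ are shorter, so each $\tau_i(K)$ lies on one side of this gap.
Since $N = 3$, the part of $K$ on one of the two sides is a single set $\tau_i(K)$.
This part has $s$ components, and the other side has at least one.
This is a contradiction.

(3) Let $\tau_i$ and $\tau_{i'}$ be distinct affine branches.
Each has a repelling fixed point in $[0,1]$ and the attracting fixed point $\infty$.
Hence $\infty \in K$.
By Lemma \ref{lem:family} (2) for $\tau_i^n$ and $\tau_{i'}^n$, $m$ is not a multiple of $\omega|_K$.
So $K$ is a null set by Lemma \ref{lem:dualeq} (3).
A non-affine branch moves $\infty$, so $K$ is not a point.
Now apply (1).
\end{proof}

\section{The Hurwitz map}\label{sec:Hurwitz}

{\it In this section, $d = 2$.}
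We first derive a geometric consequence of differential algebraicity, and then show that it fails for the Hurwitz map.

\subsection{A local obstruction}

For $s > 0$, let $D_s(v) \coloneqq sv$.
Let $\mathcal{F}$ be the field of the germs of meromorphic functions along the arc $(0, \infty]$ of $\Ch$, and let $k \subset \mathcal{F}$ be the field of the germs along $[0, \infty]$.

\begin{Prop}\label{prop:cone}
Let $m$ be a measure whose support is a bounded subset of $\{ \re v \le 0 \}$.
Assume that $m = D_{\lambda}[m]$ in a neighborhood of $0$ for some $0 < \lambda < 1$.
Assume also that $r \mapsto P_m(re^{i\theta})$ is differentially algebraic over $k$ for uncountably many $\theta \in (-\pi/2, \pi/2)$.
Then, in a neighborhood of $0$, $\supp m$ coincides with a set which is invariant under $D_s$ for all $s > 0$.
\end{Prop}

\begin{proof}
On each bounded set, the measures $D_{\lambda}^{-n}[m]$ do not depend on $n$ for large $n$.
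They define a measure $m_{\infty}$ on $\{ \re v \le 0 \}$ which agrees with $m$ near $0$ and satisfies $D_{\lambda}[m_{\infty}] = m_{\infty}$.
It is finite, because the chordal derivative of $D_{\lambda}^{-n}$ on a fixed annulus is $O(\lambda^n)$.
The family $m^t \coloneqq D_{\lambda^t}[m_{\infty}]$, $t \in \R$, has period $1$.
Consider its Fourier coefficients, the complex measures
\[ \nu_n \coloneqq \int_0^1 e^{-2\pi i n t} \, m^t \, dt, \qquad n \in \mathbb{Z}. \]

Fix $\theta$ as in the assumption, and let
\[ G(r) \coloneqq r^2 P_m(re^{i\theta}), \qquad \Psi(r) \coloneqq r^2 P_{m_{\infty}}(re^{i\theta}). \]
Since $\supp m$ is bounded, $G \in \mathcal{F}$.
The function $G - \Psi$ is analytic at $r = 0$, and $\Psi(\lambda r) = \Psi(r)$ by Lemma \ref{lem:pot} (1).
So Lemma \ref{lem:Holder} applies with $\delta = r \, d/dr$ and $\sigma h(r) = h(\lambda r)$, and it gives a non-zero $L \in \C[\delta]$ with $LG \in k$.
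Then $L\Psi$ is meromorphic at $0$ and invariant under $r \mapsto \lambda r$, so it is constant.
Thus the periodic function $t \mapsto \Psi(\lambda^{-t}) = P_{m^t}(e^{i\theta})$ solves a linear differential equation with constant coefficients.
It is therefore a trigonometric polynomial, that is, $P_{\nu_n}(e^{i\theta}) = 0$ for all large $|n|$.

Hence there is $n_0$ such that, for uncountably many $\theta$, $P_{\nu_n}(e^{i\theta}) = 0$ for all $|n| > n_0$.
By real-analyticity, this holds for all $\theta \in (-\pi/2, \pi/2)$.
Since $D_{\lambda^t}[\nu_n] = e^{2\pi i n t} \nu_n$, the function $P_{\nu_n}$ vanishes on the whole right half-plane.
By Lemma \ref{lem:pot} (2), $\nu_n = 0$ for $|n| > n_0$.

Let $\phi \ge 0$ be a continuous function with compact support in $\C \setminus \supp m_{\infty}$.
Then $\int \phi \, dm^t$ is a trigonometric polynomial in $t$ which vanishes for small $t$, and so it vanishes for all $t$.
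Thus $D_s(\supp m_{\infty}) \subset \supp m_{\infty}$ for every $s > 0$.
\end{proof}

\subsection{The dual measures}

Let $\iota(z) \coloneqq 1/\bar z$, and let $B(n)$ be the open disc of radius $1$ centered at $n$.
The letter $\varepsilon$ denotes one of $\pm 1, \pm i$, and $\kappa$ denotes one of $\pm 1 \pm i$.
We have
\begin{equation}\label{eq:iota}
\iota(B(\varepsilon)) = \{ \re(\bar\varepsilon z) > 1/2 \}, \qquad \iota(B(\kappa)) = B(\kappa), \qquad \iota(U) = \Ch \setminus \bigcup_{\varepsilon} \overline{B(\varepsilon)} .
\end{equation}
For $z \in U$ on none of the circles $\partial B(n)$, $n \in \mathbb{Z}[i]$, we define the \textit{type} of $z$ as $A(z) \coloneqq \{ n \in \mathbb{Z}[i] : z \in B(n) \}$.
It contains $0$, and its other elements are of the form $\varepsilon$ or $\kappa$.
Let $U_A$ be the open set of the points of type $A$, and let $Y_A \coloneqq \Ch \setminus \bigcup_{n \in A} B(n)$.

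For $b \in \mathbb{Z}[i]$, let $H_b(v) \coloneqq b + \iota(v)$.
Let $z \in U_A$.
By \eqref{eq:iota}, the point $H_b^{-1}(z) = \iota(z - b)$ lies in $U$ if and only if $b + \varepsilon \notin A$ for all $\varepsilon$.
In this case we call $b$ \textit{admissible} for $A$, and \eqref{eq:iota} shows that $H_b^{-1}(z)$ has the type
\begin{equation}\label{eq:type}
A \cdot b \coloneqq \{0\} \cup \{ \varepsilon : \re(\bar\varepsilon b) \le -1 \} \cup \{ \kappa : b + \kappa \in A \} .
\end{equation}

Part (1) of the following lemma is a form of Hurwitz's inequality for the denominators of the convergents \cite{Hu87}.
Part (2) is a weak form of the representation in \cite{EINN19}.
We prove it by averaging, as in \cite[Lemma 3.1]{O26}.

\begin{Lem}\label{lem:Hrep}
(1) If $b$ is admissible for $A$, then $H_b(Y_{A \cdot b}) \subset Y_A$.\\
(2) There are non-zero measures $m_A$, with supports $K_A \subset Y_A$, such that $\rho_T = P_{m_A}$ on $U_A$ and
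\begin{equation}\label{eq:Hdual}
m_A = \sum_{b \textup{ admissible for } A} H_b [m_{A \cdot b}] .
\end{equation}
Moreover, $m_{s(A)} = s[m_A]$ for each of the eight symmetries $s$ of the square $U$.\\
(3) $H_b(K_{A \cdot b}) \subset \overline{B(b)}$.
If $\re(\bar\varepsilon b) \le -1$, then $\re(\bar\varepsilon (v - b)) \le 1/2$ for all $v \in H_b(K_{A \cdot b})$.
\end{Lem}

\begin{proof}
(1) Let $z \in U_A$, $z' \coloneqq H_b^{-1}(z)$ and $v' \in Y_{A \cdot b}$.
Suppose that $H_b(v') \in B(n)$ for some $n \in A$.
Then both $\iota(v')$ and $\iota(z')$ lie in $B(n-b)$.
Since $|\iota(v')| \le 1$, we have $|n - b| < 2$.
Since $z' \in U$, the point $\iota(z')$ lies neither in $B(0)$ nor in any $B(\varepsilon)$.
So $n - b$ is of the form $\kappa$, and $v', z' \in B(\kappa)$ by \eqref{eq:iota}.
Thus $\kappa \in A \cdot b$, which contradicts $v' \in Y_{A \cdot b}$.

(2) Let $\mathcal{L}$ be the Perron--Frobenius operator of $z \mapsto \overline{T(z)}$.
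On $U_A$ it is given by $\mathcal{L}\phi(z) = \sum_b |z-b|^{-4} \phi(H_b^{-1}(z))$, where $b$ runs over the admissible numbers.
It commutes with the symmetries of $U$, and on functions invariant under them it agrees with the Perron--Frobenius operator of $T$.

Suppose that $\phi = P_{\nu_A}$ on each $U_A$, with $\supp \nu_A \subset Y_A$.
By (1) and Lemma \ref{lem:pot} (1), $\mathcal{L}\phi$ has the same form, with the measures $\sum_b H_b[\nu_{A \cdot b}]$.
The constant $1$ has this form, with the Dirac measure at $\infty$, and hence so do the averages $n^{-1} \sum_{l < n} \mathcal{L}^l 1$.
The kernel is continuous and positive on the compact set $\overline{U} \times \{ |v| \ge 1 \}$.
So the measures of these averages have bounded mass, and along a subsequence they converge weakly to measures $m_A$, while the averages converge uniformly.
The limit is a symmetric probability density fixed by $\mathcal{L}$, so it is $\rho_T$.
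Since $\rho_T > 0$ a.e., each $m_A$ is non-zero.
Lemma \ref{lem:pot} (2) gives \eqref{eq:Hdual} and the symmetry.

(3) This follows from $K_{A \cdot b} \subset Y_{A \cdot b}$, \eqref{eq:type} and \eqref{eq:iota}.
\end{proof}

\subsection{A corner of the dual set}

Let $A_* \coloneqq \{0, 1, i, 1+i\}$, which is the type of the points of $U \cap B(1+i)$.
Write $m_*$ and $K_*$ for $m_{A_*}$ and $K_{A_*}$.
Let
\[ \gamma(v) \coloneqq 2 + 2i - \iota(v), \qquad p \coloneqq (1+i) \left( 1 + \frac{1}{\sqrt2} \right), \qquad p' \coloneqq (1+i) \left( 1 - \frac{1}{\sqrt2} \right). \]
Then $\iota(p) = p'$, and $p$ and $p'$ are the ends of a diameter of $B(1+i)$.
The map $\gamma$ preserves $B(1+i)$ and fixes $p$ and $p'$, and $|\gamma'(p)| = |p|^{-2} < 1$.
Let $\Phi$ be a linear fractional transformation from the right half-plane onto $B(1+i)$ with $\Phi(0) = p$ and $\Phi(\infty) = p'$.
Then $\Phi^{-1} \circ \gamma^2 \circ \Phi = D_{\lambda}$ for $\lambda \coloneqq |p|^{-4}$.

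\begin{Lem}\label{lem:corner}
(1) $m_* = \gamma^2[m_*]$ in a neighborhood of $p$.\\
(2) There is no neighborhood of $0$ in which $\Phi^{-1}(K_*)$ coincides with a set invariant under all $D_s$.
\end{Lem}

\begin{proof}
(1) Let $W$ be the open square $\{ -1/2 < \re v < 5/2, \ -1/2 < \im v < 5/2 \}$.
By Lemma \ref{lem:Hrep} (3), the term of \eqref{eq:Hdual} with index $b$ vanishes on $W$ unless $\re b$ and $\im b$ both lie in $\{0,1,2\}$.
Among these nine numbers, only $2+2i$ is admissible for $A_*$, and $A_* \cdot (2+2i) = -A_*$.
By symmetry, the corresponding term is $\gamma[m_*]$.
Hence,
\begin{equation}\label{eq:local}
\gamma(K_*) \subset K_*, \qquad m_* = \gamma[m_*] \ \textup{ on } W .
\end{equation}
Since $\gamma(p) = p \in W$, (1) follows.

(2) We have $p' \in B(0)$, so $p' \notin K_*$.
The orbit of any point of $K_*$ under $\gamma$ therefore converges to $p$, and $p \in K_*$.
The number $3$ is admissible for $A_*$, and $A_* \cdot 3 = \{0, -1\}$.
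The number $-2+i$ is admissible for $\{0,-1\}$, and $\{0,-1\} \cdot (-2+i) = \{0, 1, -i, 1-i\}$ is the complex conjugate of $A_*$.
By \eqref{eq:Hdual}, the set $K_*$ thus contains
\[ v_* \coloneqq H_3 (H_{-2+i} (\bar p)) = 3 + \iota\left( -1 + \frac{-1+i}{\sqrt2} \right) = \frac52 + \frac{\sqrt2 - 1}{2} \, i . \]

Let $\Gamma$ be the image under $\Phi$ of the open ray from $0$ through $\Phi^{-1}(v_*)$.
It is an arc of the circle through $p$, $v_*$ and $p'$.
This circle has radius at least $1$, and its center lies on the line $\re v + \im v = 2$.
If it were tangent to the line $\re v = 5/2$ at $v_*$, then its radius would be $1/2 + \im v_* = 1/\sqrt2 < 1$.
So $\Gamma$ crosses that line at $v_*$.
Choose $v \in \Gamma$ so close to $v_*$ that
\[ 1 < \re v < 5/2, \qquad 0 < \im v < 1 . \]
Then $v \in W$ and $v \notin \overline{B(2+2i)}$.
Since $\gamma(K_*) \subset \overline{B(2+2i)}$, \eqref{eq:local} gives $v \notin K_*$.

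The map $\gamma$ sends every point of the open first quadrant with modulus greater than $1$ into the square $\{ 1 < \re v < 2, \ 1 < \im v < 2 \}$.
Hence $\gamma^n(v) \in W$ for all $n \ge 0$.
By \eqref{eq:local} and induction, $\gamma^n(v) \notin K_*$ for all $n$, whereas $\gamma^n(v_*) \in K_*$.
The points $\gamma^{2n}(v)$ and $\gamma^{2n}(v_*)$ all lie on $\Gamma$ and converge to $p$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hurwitz}]
The type is constant on each component in the statement, and $P_{m_A}$ is real-analytic on the unit disc $B(0)$ by Lemma \ref{lem:Hrep} (2).
By symmetry, we may assume that $A$ is the type of a point in the open first quadrant.
Then $A \subset A_*$, and $A$ contains $1$ or $i$.

The number $-1-i$ is admissible for $A$, and $A \cdot (-1-i) = A_*$.
The map $H \coloneqq H_{-1-i}$ sends $B(1+i)$ onto $B(0)$, and $H(p) = -e^{i\pi/4}$, $H(p') = e^{i\pi/4}$.
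The other Gaussian integers within distance $1$ of $H(p)$ are $0$, $-1$ and $-i$, and none of them is admissible for $A$.
By \eqref{eq:Hdual} and Lemma \ref{lem:Hrep} (3), $m_A = H[m_*]$ near $H(p)$.
Also, $H(p') \in B(1) \cap B(i)$, so $H(p') \notin K_A$.

Let $\Xi \coloneqq H \circ \Phi$ and $m \coloneqq \Xi^{-1}[m_A]$.
By the above, $\supp m$ is a bounded subset of $\{ \re v \le 0 \}$, and $m = \Phi^{-1}[m_*]$ near $0$.
By Lemma \ref{lem:corner} (1), $m = D_{\lambda}[m]$ near $0$.

Suppose that the partial derivatives of $f \coloneqq P_{m_A}$ generate a field of finite transcendence degree $n$ over $\mathcal{K}$.
The image $\xi$ of the radial vector field $r \, \partial/\partial r$ under $\Xi$ has polynomial coefficients.
Hence $f, \xi f, \dots, \xi^n f$ satisfy a non-trivial polynomial relation whose coefficients are real-analytic near the closed unit disc.
We restrict it to the arc $r \mapsto \Xi(re^{i\theta})$, $0 \le r \le \infty$, which lies in that disc.
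The coefficients become elements of $k$, and for all but countably many $\theta \in (-\pi/2, \pi/2)$ they do not all vanish.
By Lemma \ref{lem:pot} (1),
\[ P_m(re^{i\theta}) = |\Xi'(re^{i\theta})|^2 \, f(\Xi(re^{i\theta})), \]
and the first factor is rational in $r$.
So $P_m(re^{i\theta})$ is differentially algebraic over $k$ for these $\theta$.
Now Proposition \ref{prop:cone} contradicts Lemma \ref{lem:corner} (2).
\end{proof}

\section{Remarks}\label{sec:rem}

\begin{Rem}[Three and four branches]
For a hyperbolic LF system with $N = 3$, Theorem \ref{thm:full} (2) says that $\rho$ is differentially algebraic exactly when the tiling assumption of \cite[Theorem 1.5]{O26} holds or the dual maps have a common fixed point.
For $N = 4$, several intervals can occur.
Schweiger \cite[Example 1]{S26b} gives an expanding map with four full branches whose density is proportional to
\[ \frac{1}{1+x} - \frac{1}{2+x} + \frac{1}{3-x}, \]
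and he observes that such densities have no evident connection with a dual map.
By Theorem \ref{thm:main} there is always a connection, and here the dual set is $[-2,-1] \cup [3, \infty]$.
\end{Rem}

\begin{Rem}[Measures induced by conjugacies]
Theorem \ref{thm:criterion} also applies to the measures $\mu_{\varphi}$ of \cite{O26}.
Let the source system $f$ be any LF system, possibly parabolic, let the target system be affine, and assume that the conjugacy $\varphi$ is singular.
Then $F(z) \coloneqq \int (x-z)^{-1} \mu_{\varphi}(dx)$ is not differentially algebraic.
Indeed, $\mu_{\varphi}$ is a convex combination of its images under the compositions $h$ of $n$ maps of $f$, and the lengths of the intervals $h([0,1])$ tend to $0$ uniformly as $n \to \infty$.
The Stieltjes transform of such an image differs from $(h^{-1})' \cdot (F \circ h^{-1})$ by a rational function.
So $\Sing F$ would be countable if $F$ were differentially algebraic, whereas $\Sing F = [0,1]$ by Stieltjes inversion.
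This includes the generating function of the moments of Minkowski's question-mark function, for which see \cite{Al10}.
\end{Rem}

\begin{Rem}[Scope of the results]
Theorem \ref{thm:main} does not cover interval maps with a neutral periodic point or with infinitely many branches.
Our results exclude finite formulas built from differentially algebraic functions.
They do not exclude expressions by infinite series, such as those in \cite{P22, S23}, and they say nothing about the arithmetic nature of individual numbers such as entropies.
\end{Rem}

\end{document}
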